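# Nonlinear Perturbations and Mass Scaling in the Self-Similar Gravitational Collapse of a Massless Scalar Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We follow spherical perturbations of the critical Roberts solution through the full Einstein-scalar equations, up to the formation of a horizon. If the perturbation of the field has amplitude $p>0$ and vanishes like $v^n$ at the wave front, the horizon mass is asymptotic to a constant times $p^\beta$, with $\beta=1/(1-n+\sqrt{n^2+3})$. Negative amplitudes obey the same law if $n>3$ and give no horizon if $n<3$. The value $\beta=1$ predicted by linear analysis is proved for perturbations supported away from the front, and a divergent correction to the power law is found. Every asymptotically flat completion of the Roberts data forms a black hole.

## I. Introduction

Choptuik [1] found numerically that black holes formed near the threshold of scalar field collapse obey
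$$M\propto|p-p^*|^\beta,$$
where $p$ labels the initial data. The exponent is usually explained by a self-similar critical solution, and computed as the reciprocal of its largest perturbation eigenvalue [2].

The Roberts solution [3] is a rare case in which this calculation can be done in closed form. Brady [4] and Oshiro, Nakamura and Tomimatsu [5] obtained $\beta=1/2$ within the self-similar family. Frolov [6] solved the linearized equations and found a continuous spectrum with $1/2<\mathrm{Re}\,k<1$. He inferred $\beta=1$ and suggested that the behavior is not universal. He later showed that non-spherical modes decay [7], and that a perturbation vanishing like $v^n$ at the front excites the mode $k=1-n$ [8].

Hayward [9] studied the homogeneous limit of the solution. He pointed out that the relevant growth rate is the one along the null singularity, rather than $k$. His perturbative black holes, however, proved to be gauge artifacts [10].

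All of these perturbation results are linear, and none follows the perturbation to a horizon. Rigorous work on critical behavior has dealt with other backgrounds: Christodoulou's naked singularities [11–13], the extremal charged threshold [14], and $2+1$ dimensions [15].

In this paper we treat the nonlinear problem for the Roberts solution and prove its mass-scaling laws. The exponent takes every value in $[1/2,1]$, with the earlier values $1/2$ and $1$ as endpoints. The main tool is an exact form of the perturbation equations that obeys a comparison principle.

## II. Self-Similar Solution

For the metric $dS^2=-2e^{2\Sigma}du\,dv+R^2d\Omega^2$, the Einstein-scalar equations reduce to
$$(R^2)_{,uv}=-e^{2\Sigma},\qquad (R\Phi_{,v})_{,u}=-R_{,v}\Phi_{,u},\qquad (e^{-2\Sigma}R_{,i})_{,i}=-e^{-2\Sigma}R\,\Phi_{,i}^2\quad(i=u,v).\tag{1}$$
We always have $R_{,u}<0$, and we call a sphere untrapped if $R_{,v}>0$. In the untrapped region we use, as in [12], the local mass $m$ and the invariants
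$$D=\frac{R}{R_{,v}}\partial_v,\quad N=\frac{R}{|R_{,u}|}\partial_u,\quad \theta=D\Phi,\quad q=N\Phi,\quad \kappa=\frac1{1-2m/R}=-\frac{e^{2\Sigma}}{2R_{,u}R_{,v}}.$$
Thus $D=d/d\ln R$ along outgoing rays, and $N=d/dt$ with $t=-\ln R$ along ingoing rays. Equations (1) become
$$\begin{aligned}
N\theta&=(\kappa-1)\theta-q,& N\kappa&=\kappa(\kappa-1-q^2),& N\ln R_{,v}&=1-\kappa,\\
Dq&=\theta-(\kappa-1)q,& D\kappa&=\kappa(\theta^2+1-\kappa),& D\ln|R_{,u}|&=\kappa-1.
\end{aligned}\tag{2}$$
In particular $Dm=R\theta^2/2\kappa$ and $Nm=-Rq^2/2\kappa$.

The critical Roberts solution is
$$\Sigma=0,\qquad R^2=u^2-uv,\qquad \Phi=\tfrac12\ln(1-v/u),\qquad u<0\le v.\tag{3}$$
It is joined to flat space at the wave front $v=0$ and has a null singularity at $u=0$. It satisfies $\theta=1$ and $q=\kappa-1=\tanh\Phi$.

We perturb its characteristic data as follows:
$$R=-u,\ \ \Phi=m=0\ \text{ on } v=0;\qquad R^2=1+v,\ \ \theta=1+pf(v)\ \text{ on } u=-1.\tag{4}$$
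The profile $f$ is continuous for $v\ge0$ and smooth for $v>0$. We work in $-1\le u<0$. The untrapped region is a past set, in which $\kappa\ge1$ and $R\ge|u|$.

We use three standard facts.

**(F1) Continuous dependence.** The unknowns $R,R_{,u},R_{,v},\Phi_{,u},\Phi_{,v},\kappa R_{,v}$ satisfy a closed system of transport equations along null rays. This system is regular for $R>0$ and $R_{,u}<0$, even where $R_{,v}=0$. On compact characteristic rectangles its solutions are unique and depend continuously on the data in the uniform norm.

**(F2) Extension principle** [16,17]. Suppose a solution is untrapped on a closed characteristic rectangle minus its future corner, with $R$ bounded away from zero. Then it extends regularly past the corner.

**(F3) Christodoulou's criterion** ([16]; see also Theorem 1.1 of [18]). Take two untrapped spheres of radii $R_1$ and $R_2=(1+x)R_1$ on an outgoing cone, with $x>0$ small and
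$$\frac{2(m_2-m_1)}{R_2}>\frac{x}{(1+x)^2}\,[5-x-\ln 2x].$$
Let the inner ingoing cone remain regular and untrapped, with $m\ge0$, down to radius $xR_1$. Then the outer ingoing cone contains a marginally trapped sphere of radius at least $3xR_1$.

We define $M(v)$ as half the radius of the first marginally trapped sphere on the ingoing cone $v$. If there is none in $u<0$, we set $M(v)=0$. This is the apparent horizon mass at a given advanced time, as in [4,5]. By (F2) and the monotonicity of $R$, it is non-decreasing in $v$. By the monotonicity of $m$, it is a lower bound for the final Bondi mass.

## III. Nonlinear Perturbations

We measure the deviation from (3) by
$$\chi=\theta-1,\qquad Y=\kappa-1-q,\qquad J=q-T,\qquad\text{where } T=\tanh\Phi.$$
With $\omega=2\kappa-1+\kappa\chi$, equations (2) give, without approximation,
$$N\chi=(\kappa-1)\chi+Y,\qquad DY=\omega\chi-(\kappa-1)Y,\qquad DJ=T^2\chi-(T+q)J-qY.\tag{5}$$

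Put $U=Re^{-\Phi}$, $V=2R\sinh\Phi$ and $y=e^{2\Phi}=1+V/U$. The four quantities
$$U/|u|,\qquad V/v,\qquad 2R_{,v}e^\Phi,\qquad |R_{,u}|/\cosh\Phi\tag{6}$$
equal $1$ on the Roberts solution. In general they obey
$$D\ln U=-\chi,\quad N\ln V=\frac JT,\quad N\ln(R_{,v}e^\Phi)=-Y,\quad D\ln\frac{|R_{,u}|}{\cosh\Phi}=J+Y-T\chi.\tag{7}$$

For any future-increasing null coordinates $\eta(u)$ and $\xi(v)$, let $\ell=\partial_\xi\ln R$ and $\bar\ell=-\partial_\eta\ln R$. Then
$$\partial_\xi=\ell D,\qquad \partial_\eta=\bar\ell N,\qquad N\ln\ell=2-\kappa,\qquad D\ln\bar\ell=\kappa-2.\tag{8}$$
For $P=R\ell\chi$ and $Q=R\bar\ell Y$, the first two equations (5) read
$$P_{,\eta}=\ell Q,\qquad Q_{,\xi}=\omega\bar\ell P.\tag{9}$$

Where $\omega\ge0$, this integrates to a Volterra system with non-negative kernels. Picard iteration then gives a comparison principle for the operator
$$\mathcal L(\psi,Z)=\big(N\psi-(\kappa-1)\psi-Z,\ \ DZ+(\kappa-1)Z-\omega\psi\big).$$
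Suppose that $|\mathcal LF|\le\mathcal LB$ componentwise on a rectangle, that $|F_1|\le B_1$ on its past outgoing side, and that $|F_2|\le B_2$ on its past ingoing side. Then $|F|\le B$ throughout.

Our results are the following.

**Theorem 1.** *Let $f=v^{n-1}+O(v^{n'-1})$ near $v=0$, with real $n'>n\ge1$, and set*
$$\beta=\frac1{1-n+\sqrt{n^2+3}}.$$
*There are positive constants $C_n^\pm$, depending only on $n$, such that the following hold as $p\to0$, uniformly on any interval $0<v\le v_*$.*

*(a) If $p>0$, then $M(v)=(C_n^++o(1))\,v\,(pv^{n-1})^\beta$.*

*(b) If $p<0$ and $n>3$, then $M(v)=(C_n^-+o(1))\,v\,(|p|v^{n-1})^\beta$.*

*(c) If $p<0$ and $n=3$, then $M(v)=o(|p|^\beta)$.*

*(d) If $p<0$ and $n<3$, then $M(v)=0$ for all small $|p|$.*

**Theorem 2.** *Let $f\not\equiv0$ and $v_0=\inf\operatorname{supp}f>0$, and fix $v>v_0$. As $p\to0$ with either sign, $M(v)>0$ and $\ln M(v)/\ln|p|\to1$. If $f$ does not change sign on some interval $(v_0,v_0')$, then*
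$$\ln\frac{M(v)}{|p|}=(1+o(1))\sqrt{6\,\ln\frac v{v_0}\,\ln\frac1{|p|}}.\tag{10}$$

**Theorem 3.** *Let $[0,v_0]$ be the maximal interval on which $\theta(-1,v)=1$, and suppose $0<v_0<\infty$. Then $M(v)>0$ for every $v>v_0$. All data (4) that are sufficiently close to these, uniformly on $[0,v]$, have horizon mass at least $M(v)/2$.*

Theorem 3 needs no assumption on the size or sign of the perturbation. The mass of (3) is unbounded, so the theorem applies to every asymptotically flat continuation of an initial piece of the Roberts data.

## IV. Solution of Perturbation Equations

Below, $C$ and $c$ denote positive constants independent of $p$. Sections A–D prove Theorem 1. In them we assume $n'\le n+1$, which is no loss, and write
$$b=\frac1{2\beta},\qquad \alpha=b+n-1,\qquad h=\frac{\alpha-b}{\alpha+b}=\frac{n-1}{\sqrt{n^2+3}}.$$
Note that $1/2<b\le1$, that $b$ decreases with $n$, and that $(2b-1)(2\alpha+1)=3$.

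### A. Linear stage

On functions of $R$ and $\Phi$ we have $N=-R\partial_R+q\partial_\Phi$ and $D=R\partial_R+\theta\partial_\Phi$. Let $\mathcal L_0$ be the operator obtained from $\mathcal L$ by setting $\chi=Y=J=0$.

With a prime denoting $d/d\Phi$, the pair
$$\Psi=pV^{n-1}\big(g,\ T(g'-g)\big)$$
solves $\mathcal L_0\Psi=0$ if
$$Tg''+[n+(n-2)T]g'-(n+1)(1+T)g=0.$$
This equation is hypergeometric in $y$. Its regular solution,
$$g=F(-b,\alpha;n;1-y)=y^bF(-b,1-b;n;1-1/y),$$
corresponds to the mode $k=1-n$ of [6]. Gauss's formula gives
$$g=Gy^b(1+O(1/y)),\qquad g'-g=(2b-1)Gy^b(1+O(1/y)),\qquad g''=O(y^b),\tag{11}$$
where $G=\Gamma(n)\Gamma(\alpha+b)/[\Gamma(\alpha)\Gamma(\alpha+1)]$. The mode does not grow at fixed $v/u$, but at fixed $v$ it grows like $|u|^{-b}$.

**Lemma 1.** *There are $\varepsilon,\gamma>0$ such that, for small $|p|$, the region*
$$W_0:=|p|v^{n-1}(1-v/u)^b\le\varepsilon,\qquad 0\le v\le v_*,$$
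*is regular and untrapped. In it, with $W=|p|V^{n-1}y^b$,*
$$|\chi-\Psi_1|+|Y-\Psi_2|/T\le C(W^2+Wy^{-\gamma}),\qquad |J|\le CT^2W,$$
*and the quantities (6) are $1+O(W)$.*

*Proof.* The region is a past set, so we may argue by continuity on rectangles. Assume that
$$|\chi|\le\Lambda W,\quad |Y|\le\Lambda TW,\quad |J|\le10\Lambda T^2W,\quad W\le2W_0,\quad V\le2v.$$
We will choose $\Lambda$ large and then $\varepsilon$ small. Integrating (5) from $v=0$ shows that $|\chi|/W$, $|Y|/TW$ and $|J|/T^2W$ extend continuously to the front, with values at most $1$. The vanishing of the weights there is therefore harmless.

The assumptions give $N\ln W\ge T/2$ and $D\ln W\ge1/2$. Integrating (7), we find that the quantities (6) are $1+O(W)$. This improves the last two assumptions.

For barriers we use $B[\mu,\nu,\lambda]=V^\mu y^\nu(1,\lambda T)$, which satisfies
$$\mathcal L_0B=V^\mu y^\nu\Big((2\nu-1-\lambda)T,\ \ \lambda(\mu+1)-1+[\lambda(\mu+2\nu)-2]T\Big).$$
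The last factor is affine in $T$, so its sign need only be checked at $T=0$ and $T=1$. Let $b'$ be the value of $b$ at $n'$, let $\gamma=b-b'$, and take
$$B'=|p|\,B[n'-1,b',2b'-1],\qquad B''=p^2B[2n-2,2b,2b].$$
Then $\mathcal L_0B'\ge0$, because $n'(2b'-1)\ge1$ and the last factor vanishes at $T=1$. Also $\mathcal L_0B''\ge cW^2(T,1)$, because $2b>1$.

Next,
$$(\mathcal L-\mathcal L_0)(\psi,Z)=\big(J\partial_\Phi\psi-(J+Y)\psi,\ \ \chi\partial_\Phi Z+(J+Y)Z-(2J+2Y+\kappa\chi)\psi\big).$$
Since $\partial_\Phi V=V/T$, this is $O(W^2)(T,1)$ for $\Psi$ and $B'$, and $O(W^3)(T,1)$ for $B''$. These constants depend on $\Lambda$.

On $u=-1$ we have $V=v(1+O(|p|v^{n-1}))$, and hence $|\chi-\Psi_1|\le C(|p|V^{n'-1}+W^2)$. On $v=0$ we have $Y=\Psi_2=0$. As $\mathcal L(\chi,Y)=0$, the comparison principle yields
$$|(\chi,Y)-\Psi|\le C_1B'+C_2B''$$
for small $\varepsilon$. Here $C_1$ is independent of $\Lambda$, while $C_2$ may depend on it.

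This is the first estimate of the lemma. It improves the bounds on $\chi$ and $Y$ if $\Lambda$ is large and $\varepsilon$ is small. Finally, the source in the equation for $J$ is at most $3\Lambda T^2W$, and $D(T^2W)\ge T^2W/2$. Thus $|J|\le6\Lambda T^2W$. The argument closes by (F2). ∎

### B. Scaling limit

Fix $\bar v\in(0,v_*]$ and define
$$u_p=(G|p|\bar v^\alpha)^{1/b},\qquad R_p=\sqrt{u_p\bar v}=G^\beta\,\bar v\,(|p|\bar v^{n-1})^\beta,$$
$$\eta=\ln\frac{u_p}{|u|},\qquad \xi=\ln\frac v{\bar v},\qquad w=e^{b\eta+\alpha\xi}=G|p|v^\alpha|u|^{-b}.$$
As unknowns we take $\chi$, $Y$ and
$$j=q-1,\qquad a=\ln2\ell,\qquad \bar a=\ln2\bar\ell,\qquad r=\ln(R/R_p)-\tfrac12(\xi-\eta).$$
Since $\kappa=2+j+Y$, equations (2), (5) and (8) give an autonomous system for these six functions.

Take $\varepsilon_1$ small. On compact subsets of $\{w\le\varepsilon_1,\ \xi\le0\}$, the variable $y$ tends to infinity as $p\to0$, uniformly in $\bar v$. With $\pm$ the sign of $p$, Lemma 1 and (11) give there
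$$(\chi,Y)=\pm(1,\,2b-1)\,w+O(w^2)+o(1),\qquad j,a,\bar a,r=O(w)+o(1).\tag{12}$$
The constants in the $O$-terms do not depend on the compact set.

The difference $\Delta$ of two solutions satisfying (12) with the same sign obeys, up to errors $O(w)|\Delta|$,
$$\begin{aligned}
2\Delta\chi_{,\eta}&=\Delta\chi+\Delta Y,& 2\Delta Y_{,\xi}&=3\Delta\chi-\Delta Y,& 2\Delta j_{,\xi}&=\Delta\chi-\Delta Y-2\Delta j,\\
2\Delta a_{,\eta}&=-\Delta j-\Delta Y,& 2\Delta\bar a_{,\xi}&=\Delta j+\Delta Y,& 2\Delta r_{,\xi}&=\Delta a.
\end{aligned}$$

We estimate it on the set $\{-K\le\eta\le\eta_2,\ -K\le\xi\le0,\ w\le\varepsilon_1\}$. Let $x_\chi$ and $x_Y$ be the suprema of $|\Delta\chi|/w^{3/2}$ and $|\Delta Y|/w^{3/2}$. Let $x'$ be the supremum of the other four differences divided by $w^{1/2}$. By (12), these ratios are bounded on the two past sides by $\Delta_0=C(\eta_2)e^{-bK/2}+o(1)$.

Put $\varrho=\varepsilon_1(x_\chi+x_Y)+x'$. Integrating the equations in the order written gives
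$$x_\chi\le\Delta_0+\frac{x_Y+C\varrho}{3b-1},\qquad x_Y\le\Delta_0+\frac{3x_\chi+C\varrho}{3\alpha+1},\qquad x'\le C\big(\Delta_0+\varepsilon_1(x_\chi+x_Y+x')\big).$$
Now $(3b-1)(3\alpha+1)>(2b-1)(2\alpha+1)=3$. For small $\varepsilon_1$ it follows that $x_\chi+x_Y+x'\le C\Delta_0$.

Let $p\to0$ and then $K\to\infty$. The rescaled solutions form a Cauchy family, so they converge locally uniformly, and uniformly in $\bar v$. The limit solves the field equations and satisfies (12) without the $o(1)$ terms. The same estimate shows that it is the only such solution, so it depends only on $n$ and the sign of $p$.

Translations of $(\eta,\xi)$ that preserve $w$ also preserve the equations and (12). By uniqueness, the limit is a function of $w$ alone. Its maximal untrapped development has the same symmetry, and so occupies a region $w<w_A\le\infty$.

### C. The limiting orbit

The limit is self-similar with respect to $S=b\partial_\xi-\alpha\partial_\eta$. The quantities $S\ln R$ and $S\Phi$ are constant, and their values can be read off as $w\to0$:
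$$b\ell+\alpha\bar\ell=\tfrac12(\alpha+b),\qquad b\ell\theta-\alpha\bar\ell q=\tfrac12(b-\alpha).$$
Put $\sigma=b\ell/\alpha\bar\ell$ and $X=\theta+h$. These two relations and $S\kappa=0$ give
$$\bar\ell=\frac{\alpha+b}{2\alpha(1+\sigma)},\qquad q=h+\sigma X,\qquad \kappa=1+h^2+\sigma X^2.\tag{13}$$
The evolution along an ingoing ray is then the planar system
$$N\theta=h(h\theta-1)-\sigma X(1-X\theta),\qquad N\sigma=\sigma(1+\sigma)(2-\kappa).\tag{14}$$
Up to a change of variables, this is the self-similar system of Brady [19] and Christodoulou [11]. We will also use its consequences
$$Nq=\sigma[\theta-(\kappa-1)q],\qquad N\ln\kappa=(\kappa-1-h^2)\,\frac{\theta-q}{X}.\tag{15}$$

The only equilibria with $\sigma>0$ are $S_\pm$, at $(\theta,\sigma)=(\pm1,\sigma_0^{\pm1})$, where $\sigma_0=(1-h)/(1+h)$. Both are saddles, with Jacobian determinant $-4\sigma$. The limits for $p>0$ and $p<0$ are the two unstable orbits of $S_+$, leaving with $\theta>1$ and $\theta<1$ respectively.

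The equation $D(\kappa-2)=\kappa[\theta^2-1-(\kappa-2)]$ can be integrated from $w=0$. It shows that $\kappa-2$ has the sign of $\theta^2-1$ for as long as the latter has not changed sign.

**Lemma 2.** *In cases (a) and (b) of Theorem 1, $w_A<\infty$, and $w=w_A$ is a regular apparent horizon with $R>0$. In case (c), $w_A=\infty$ and $R\to0$ along ingoing rays. In case (d), $w_A=\infty$, $q$ is bounded, and $\sigma\to\infty$, $\theta\to-h$, $\kappa\to1+h^2$.*

*Proof.* If $\sigma$ stays bounded, then $t$ and $\eta$ advance at comparable rates by (13). In cases (a) and (b) it is therefore enough, by (F2), to show that $\sigma$ is bounded and that $\kappa$ blows up at finite $t$.

*Case (a).* Initially $\theta>1$ and $\kappa>2$, so $\sigma$ decreases from $\sigma_0$. The factor
$$\frac{\theta-q}{X}=1-\sigma-\frac{2h}X$$
vanishes at $S_+$ and is now positive. Hence $\kappa$ increases, and so does $X^2=(\kappa-1-h^2)/\sigma$. These inequalities therefore persist, and the factor increases. Equation (15) gives $N\kappa\ge c\kappa^2$ after any given time, so $\kappa$ blows up.

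*A barrier for $p<0$.* Define
$$s=1+\frac{2hX}{1-h^2},\qquad \Xi=\frac1\sigma-s.$$
The function $s$ is positive for $\theta\ge-1$, and the curve $\Xi=0$ passes through both saddles. Substitution in (14) gives
$$N\Xi=A\,\Xi+\frac{2(3h^2-1)}{(1-h^2)^2}\,\frac{1-\theta^2}{s},\qquad A=h^2-1-\frac{\sigma X}{s}\left[X+\frac{2h(1-X\theta)}{1-h^2}\right].\tag{16}$$
At $S_+$ we have $A=-2(1-h)(1+2h)/(1+h)^2<0$, so (16) can be integrated from $t=-\infty$. Up to and including the first time at which $|\theta|=1$, the function $\Xi$ therefore has the sign of
$$3h^2-1=\frac{2n(n-3)}{n^2+3}.$$

We claim that for $n\ne3$ the orbit cannot tend to $S_-$ while keeping $|\theta|<1$. Consider the map $(\theta,q,\sigma)\mapsto(-q,-\theta,1/\sigma)$, which exchanges the null directions. It reverses the orbits of (14), swaps $S_\pm$, preserves $\kappa$, and sends $\Xi$ to $-\sigma\Xi$.

The stable orbits of $S_-$ are thus the images of the unstable orbits of $S_+$. Near $S_-$, one of them has $\kappa>2$, and the other has $\Xi$ of the sign opposite to $3h^2-1$. Our orbit has neither property, which proves the claim.

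*Cases (b) and (c).* The expression for $N\theta$ is affine in $\sigma$. It is negative at $\sigma=0$, and on $\Xi=0$ it equals
$$-\frac{1-\theta^2}{s}\left[X+\frac{h(1+h^2)}{1-h^2}\right].$$
The bracket is positive for $n\ge3$ and $\theta\ge-1$. So $N\theta<0$ on the compact set $|\theta|\le1$, $0\le\sigma\le1/s$, except at the saddles.

For $n=3$ the orbit runs along $\Xi=0$ to $S_-$ as $t\to\infty$. This proves case (c).

For $n>3$ the orbit reaches $\theta=-1$ at finite $t$ with $\Xi>0$, which means $q>-1$. The set $\theta\le-1$, $-1<q<h$ is forward invariant. Indeed, (13) gives $N\theta\le-h(1+q)<0$ in this set, and $Nq=-\sigma h(1+\theta)>0$ on $q=-1$, $\theta<-1$.

In this set $\sigma\le1/\sigma_0$. Moreover, $(\theta-q)/X\ge(|\theta|-1)/(|\theta|-h)$ is eventually bounded below by a positive constant. By (15), the positive quantity $\kappa-1-h^2$ grows at least at a rate proportional to its square, and so blows up.

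*Case (d).* While $|\theta|<1$ we have $\kappa<2$ and $\Xi<0$, and $\sigma$ increases from $\sigma_0$. The orbit cannot return to $\theta=1$, where $\kappa\le2$ would require $\sigma\le\sigma_0$. It cannot reach $\theta=-1$ either, since there $\kappa\le2$ requires $\sigma\le1/\sigma_0$, whereas $\Xi<0$ requires $\sigma>1/\sigma_0$. Thus $\kappa<2$ always, and $w_A=\infty$.

If the increasing function $\sigma$ were bounded, the orbit would tend to an equilibrium other than $S_+$. We have excluded this, so $\sigma\to\infty$.

For $h>0$, equation (15) and $\kappa-1\ge h^2$ give $|q|\le h^{-2}$. For $h=0$ it reads $Nq=q(1-q^2)$, which forces $q\equiv1$. In either case $X=(q-h)/\sigma\to0$ and $\kappa-1-h^2=X(q-h)\to0$. ∎

### D. Proof of Theorem 1

Every point with $\xi\le0$ lies in a rectangle whose past sides are in $\{w\le\varepsilon_1\}$. By (F1), the convergence of Section B extends to every compact rectangle on which the limit is regular.

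In cases (a) and (b), choose a rectangle whose future corner is on $\xi=0$, just beyond the horizon. Since $(RR_{,v})_{,u}<0$, the zero of $R_{,v}$ on this ingoing cone is simple, and it is stable under the convergence. Thus $2M(\bar v)/R_p$ tends to the rescaled horizon radius $R_A>0$ of the limit. This proves (a) and (b), with $C_n^\pm=G^\beta R_A/2$. In case (c), the same convergence and Lemma 2 give $M(\bar v)/R_p\to0$.

As a check, take $n=1$ and $p>0$. Then $q\equiv1$ and $N\theta=\theta^2-1$, which gives $M\sim v\sqrt{p/8}$. This agrees with the explicit self-similar family.

In case (d) we must control the solution all the way to $u=0$. Given a small $\epsilon>0$, choose $w_1$ so large that the limit satisfies
$$\theta^2<\tfrac25,\qquad \kappa<\tfrac75,\qquad \ell>\tfrac12,\qquad \bar\ell<\epsilon,\qquad |q|<C$$
at $w=w_1$. This is possible by Lemma 2, because $h^2<1/3$, and $C$ is independent of $\epsilon$. The convergence is uniform in $\bar v$. For small $|p|$, the perturbed solution is therefore untrapped in $w\le w_1$ and obeys these bounds on the whole curve $w=w_1$, $0<v\le v_*$.

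Both past null rays from any point with $w>w_1$ meet this curve. Assume that $\theta^2\le1/2$ and $\ell\ge1/4$ beyond it. Along an outgoing ray, let $\rho$ be the increase in $\ln R$ since the curve. Equations (2) and (8) give
$$\kappa\le\tfrac32,\qquad |q|\le C+\rho,\qquad \bar\ell\le\epsilon e^{-\rho/2},\qquad \rho\ge\frac{\ln(w/w_1)}{4\alpha}.$$
Hence $(1+|q|)\bar\ell\le C\epsilon\,(w/w_1)^{-1/(16\alpha)}$, and its integral in $\eta$ is $O(\epsilon)$.

It follows that $\theta$ and $\ln\ell$ change by $O(\epsilon)$ along ingoing rays, which improves both assumptions. So $\kappa\le3/2$ for all $w\ge w_1$, and no sphere is marginally trapped. ∎

### E. Short pulses

The next lemma adapts the strategy of [12], in which the blueshift amplifies a perturbation until (F3) applies. The exact equations (5) allow us to do so without any genericity condition.

**Lemma 3.** *For each $C_0$ there are $C,\delta_0>0$ with the following property. Let $v_1\le v\le v_2$ be an untrapped segment of an outgoing cone, with end radii $R_1$ and $e^\delta R_1$, where $\delta\le\delta_0$. Suppose that $E=(\int\chi^2\,d\ln R)^{1/2}$ satisfies $0<E\le\delta^{1/4}/2$, and put*
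$$\tau=(1+C\sqrt\delta)\ln(1/E)+2\ln(1/\delta).$$
*Suppose that the cone $v=v_1$ stays regular and untrapped down to radius $e^{-\tau}R_1$, with $\kappa\le3$, $|Y|\le E$ and $\int|\kappa-2|\,dt\le C_0$ on this portion. Then $2M(v_2)\ge e^{-\tau}R_1$.*

*Proof.* Scale so that $R_1=1$. Choose $\xi=\ln R$ on the segment and $\eta=-\ln R$ on the inner cone. Let
$$\mathcal E(\eta)=e^\eta\|P(\eta,\cdot)\|_{L^2(0,\delta)},$$
so that $E\le\mathcal E(0)<\delta^{1/4}$.

Assume that $\mathcal E\le\delta^{1/4}$, $\kappa\le4$ and $|\ln\ell|\le2C_0+1$. Then $\bar\ell$ and $e^\eta R$ are $1+O(\delta)$, and $\|\chi\|_{L^2}$ is comparable to $\mathcal E$. The $D$-equations for $\kappa-2$ and $Y$ are damped, so the Cauchy–Schwarz inequality gives
$$|\kappa-2|\le|\kappa(\eta,0)-2|+C(\sqrt\delta\,\mathcal E+\mathcal E^2),\qquad |Y|\le E+C\mathcal E.$$
From $P_{,\eta}=R\ell\bar\ell Y$ we obtain
$$|d\mathcal E/d\eta-\mathcal E|\le C\sqrt\delta\,(E+\mathcal E).$$

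Thus $\mathcal E$ grows exponentially, at a rate of at least $1-C\sqrt\delta$. In particular, $\int(\sqrt\delta\,\mathcal E+\mathcal E^2)\,d\eta\le C\sqrt\delta$. For small $\delta$, this and (8) improve the assumptions on $\kappa$ and $\ell$.

Hence $\mathcal E$ reaches $\delta^{1/4}$ at some $\eta\le(1+C\sqrt\delta)\ln(1/E)$. At that time $x=R_2/R_1-1$ is comparable to $\delta$, while
$$\frac{2(m_2-m_1)}{R_2}\ge c\int\theta^2\,d\ln R\ge c'\sqrt\delta.$$
For small $\delta$, (F3) applies and gives the claim. ∎

*Proof of Theorem 3.* The solution equals (3) for $v\le v_0$. On the cone $v=v_0$ we therefore have $Y=0$, $\kappa<2$ and $\int(2-\kappa)\,dt=\ln(1+1/v_0)$.

Every sufficiently short segment of $u=-1$ starting at $v_0$ has $0<E\le C\sqrt\delta$, so Lemma 3 applies to it. Monotonicity of $M$ then gives $M(v)>0$ for all $v>v_0$. The last assertion follows from (F1), since the zero of $R_{,v}$ is simple. ∎

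### F. Proof of Theorem 2

Now let
$$L=\ln(1/|p|),\qquad \eta=-\ln|u|,\qquad \xi=\ln(v/v_0),\qquad H=|p|\,e^{\eta/2+\sqrt{3\eta\xi}}.$$
Let $\xi_2$ be the value of $\xi$ at the given advanced time.

**Upper bound.** Consider the past set $H\le L^{-3}$, $0\le\xi\le\xi_2$, in which $\eta\le2L$. Assume that $|\chi|+|Y|+|J|\le L^{-2}$ and that the quantities (6) lie in $[1/2,2]$. Then $T$ is bounded below, and (7) shows that these quantities are $1+O(1/L)$. The coefficients in (9) are therefore
$$\ell=\frac{v}{2(v+|u|)}\,(1+O(1/L)),\qquad \omega\bar\ell=\frac{3v+2|u|}{2(v+|u|)}\,(1+O(1/L)).\tag{17}$$
They are at most $1/2$ and $3/2$ respectively, up to $O(1/L)$.

The Picard series for (9) now gives
$$|P|\le C|p|\sum_k\frac{[(\frac34+O(1/L))\,\eta\xi]^k}{(k!)^2}\le C|p|e^{\sqrt{3\eta\xi}},$$
and the same bound follows for $Q$. Both $R\ell$ and $R\bar\ell$ are comparable to $e^{-\eta/2}$. Together with the equation for $J$, this gives
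$$|\chi|+|Y|+|J|\le CH,\tag{18}$$
which closes the argument.

Define $\eta_1$ by $H(\eta_1,\xi_2)=L^{-3}$, so that
$$\eta_1/2=L-\sqrt{6L\xi_2}+O(\ln L).$$
The cone $\xi=\xi_2$ is untrapped up to $\eta_1$, and hence
$$\ln M\le-L+\sqrt{6L\xi_2}+O(\ln L).\tag{19}$$

**Lower bound for arbitrary $f$.** Apply Lemma 3 as in the proof of Theorem 3. Now $E$ is a fixed positive multiple of $|p|$, so $M\ge c_\delta|p|^{1+C\sqrt\delta}$ for every small $\delta$. Together with (19), this proves $\ln M/\ln|p|\to1$.

**Sharp lower bound.** Regard the coefficients (17) as given, so that (9) is linear. Split the data at $v_0'$, which we may take smaller than the given advanced time. The part of $P$ generated by $v>v_0'$ is at most $C|p|\exp\sqrt{3\eta\ln(v/v_0')}$.

The part generated by $v<v_0'$ has Picard terms of one sign, so any single term bounds it from below. Fix a small $\epsilon>0$. For $\eta$ beyond a constant $\eta_\epsilon$, the coefficients exceed $(1-\epsilon)/2$ and $3(1-\epsilon)/2$. The data do not vanish identically on $0\le\xi\le\epsilon$, so the $k$th term has modulus at least
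$$c_\epsilon|p|\,\frac{[\frac34(1-\epsilon)^2(\eta-\eta_\epsilon)]^k\,(\xi-\epsilon)^{k-1}}{k!\,(k-1)!}.$$

Take $k=\lfloor\sqrt{3\eta\xi}/2\rfloor$, use Stirling's formula, and let $\epsilon$ decrease. This part dominates the other, and we find
$$|P(\eta_1,\xi)|\ge|p|\exp\big[(1-o(1))\sqrt{3\eta_1\xi}\,\big],\tag{20}$$
uniformly for $\xi$ near $\xi_2$.

Now apply Lemma 3 to a fixed short segment $[\xi_1,\xi_2]$ of the cone $\eta=\eta_1$. Using (20) arbitrarily close to $\xi_2$, and (18), we obtain
$$e^{-o(\sqrt L)}\le E\le CL^{-3}.$$
Hence $\tau=o(\sqrt L)$.

On the inner cone $\xi=\xi_1$ we have $H\le e^{-c\sqrt L}$ for the whole of this further time. By (18), both $|Y|$ and $|\kappa-2|$ are $O(e^{-c\sqrt L})$ there. The hypotheses of Lemma 3 therefore hold with $C_0=1$, and
$$\ln M\ge-\eta_1/2-o(\sqrt L).$$
With (19), this is (10). ∎

## V. Conclusion

The horizon mass near the Roberts solution is controlled by the order $n$ to which the perturbation vanishes at the wave front:
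$$\beta=\frac{1}{1-n+\sqrt{n^2+3}}.$$
For smooth profiles with $n=1,2,3,4,\dots$ this gives $\beta=0.5,\ 0.608,\ 0.683,\ 0.736,\dots$, increasing to $1$. This establishes the non-universality suggested in [6]. The exponents come from the modes $k=1-n\le0$, which the usual eigenvalue rule discards. The value $\beta=1$ holds for perturbations supported away from the front, although under the sign condition of Theorem 2 the ratio $M/|p|$ diverges.

The Roberts solution separates trapped from untrapped evolution in $u<0$ when $n<3$. When $n>3$, and for perturbations supported away from the front, horizons form on both sides of it. Any fixed asymptotically flat completion by scalar field data lies strictly inside the black hole region, so the final mass has a gap.

We have not decided whether a horizon forms when $n=3$ and $p<0$. Nor have we treated profiles that vanish to infinite order at the front without vanishing near it. The scaling laws concern the apparent horizon at fixed advanced time, and they do not determine Choptuik's exponent.

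## References

1. M. W. Choptuik, Phys. Rev. Lett. **70**, 9 (1993).
2. T. Koike, T. Hara and S. Adachi, Phys. Rev. Lett. **74**, 5170 (1995).
3. M. D. Roberts, Gen. Relativ. Gravit. **21**, 907 (1989).
4. P. R. Brady, Class. Quantum Grav. **11**, 1255 (1994).
5. Y. Oshiro, K. Nakamura and A. Tomimatsu, Prog. Theor. Phys. **91**, 1265 (1994).
6. A. V. Frolov, Phys. Rev. D **56**, 6433 (1997), gr-qc/9704040.
7. A. V. Frolov, Phys. Rev. D **59**, 104011 (1999), gr-qc/9811001.
8. A. V. Frolov, Phys. Rev. D **61**, 084006 (2000), gr-qc/9908046.
9. S. A. Hayward, Class. Quantum Grav. **17**, 4021 (2000), gr-qc/0004038.
10. G. Clément and S. A. Hayward, Class. Quantum Grav. **18**, 4715 (2001), gr-qc/0108024.
11. D. Christodoulou, Ann. Math. **140**, 607 (1994).
12. D. Christodoulou, Ann. Math. **149**, 183 (1999).
13. W. Zheng, arXiv:2605.16235.
14. Y. Angelopoulos, C. Kehle and R. Unger, arXiv:2603.10378.
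15. S. Cicortas and I. Rodnianski, arXiv:2612.15843.
16. D. Christodoulou, Commun. Pure Appl. Math. **44**, 339 (1991).
17. M. Dafermos, Adv. Theor. Math. Phys. **9**, 575 (2005), gr-qc/0403033.
18. X. An and Z. F. Lim, arXiv:2005.04090.
19. P. R. Brady, Phys. Rev. D **51**, 4168 (1995), gr-qc/9409035.
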